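\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\title{Persistent Misperception at Every Regular Parameter:\\ The Exact Smoothness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Bayesian decision maker estimates the regression $y=\alpha+\beta x+\eps$
while choosing $x$ as a function of its posterior. Kaji, Kandori and Yamamoto
proved that complete learning has probability zero at almost every parameter
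where this function has Lipschitz derivatives and satisfies a transversality
condition. Are there exceptional parameters, and how much smoothness does the
failure need? We show that there are no exceptional parameters, and that
H\"older continuous derivatives with any positive exponent suffice. This
condition is exact. For every modulus of continuity that is not H\"older,
there are everywhere transversal rules whose derivatives have that modulus and
which learn completely with probability one under every Gaussian prior. Among
continuously differentiable transversal rules of the posterior mean, complete
learning is even generic. However, no such rule can sustain polynomial growth
of the slope precision.
\end{abstract}

\section{Introduction}\label{sec:intro}
A firm that sets its price from an estimated demand curve also produces the
data from which the curve will next be estimated. The simplest model of this
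feedback is the regression
\[
 y_t=\alpha+\beta x_t+\eps_t,
\]
in which a Bayesian with posterior mean $(a,b)$ and covariance $\Sigma$ takes
the action $x=\Psi(a,b,\Sigma)$. Write $h(a,b)=\Psi(a,b,0)$.
\citet[Theorem~5]{kky1} prove that the feedback prevents learning when $\Psi$
has Lipschitz first derivatives near $\Sigma=0$ and the \textit{transversality
condition}
\[
 h_b\ne h\,h_a
\]
holds. For Lebesgue-almost every true parameter with these two properties, the
posterior almost surely does not concentrate on the truth.

Two questions remain. First, the theorem is silent about any given parameter,
because its null set is not identified and may depend on the prior and the
rule. Second, transversality involves first derivatives only, so it is natural
to guess that continuous differentiability is all that matters. Does learning
fail at every parameter where the rule is $C^1$ and transversal?

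We show that the null set is empty, that the guess about smoothness is wrong,
and where the boundary lies. If the derivatives of the rule are H\"older
continuous, with any positive exponent, then complete learning has probability
zero at \textit{every} transversal parameter. The shocks need not be Gaussian
for this. Conversely, take any modulus of continuity that is not bounded by a
power. Then there are rules, transversal everywhere and with derivatives of
that modulus, that learn completely with probability one under every Gaussian
prior. What survives for all $C^1$ transversal rules is a limit on speed: along
a sequence of dates $t$, the precision of the slope estimate is $t^{o(1)}$.

The threshold has a simple source. Transversality pulls the action toward the
average of past actions, where it reveals nothing about the slope. Meanwhile
the estimated mean outcome keeps moving by about $1/t$ per period, and the
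nonlinearity of the rule turns these moves into small disturbances. A run of
unusual shocks can amplify a disturbance into a real experiment. H\"older
continuity is what makes the number of such accidents finite once the slope is
known well enough.

The closest work is \citet{kky1}. Besides the theorem above, their supplement
has an exclusion theorem for H\"older exponents above $6/7$, under further
conditions on the dependence on $\Sigma$ (their Theorem~S3.4), and
\citet{kky2} apply it to forward-looking optimal policies. These results also
hold for almost every parameter. We take two ideas from \citet{kky1}: to center
the gap between the action and its average, and to contract a fractional
moment of the centered gap. Our argument differs in working under a fixed
truth throughout, in linearizing over long blocks of periods, and in its
treatment of fast-growing precision.

Earlier results on certainty-equivalent control show that learning fails with
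positive probability \citep{lr1982,dbz2014,kz2018}. Obtaining a statement for
almost every parameter by drawing the parameter from the prior is known in
adaptive control as Bayesian embedding \citep{sternby1977,kumar1990}. The null
set that this method leaves can be nonempty \citep{ntr1994}, so removing it
takes a separate argument. Ours starts from the least-squares estimates of
\citet{lw1982}. The construction of rules that learn uses the mechanism by
which random multiplicative recursions produce power-law tails
\citep{kesten1973}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:results}
states and explains the results. All proofs are in the appendices.

\section{Model}\label{sec:model}
We use the model and notation of \citet{kky1}. Actions lie in a compact
interval $X=[\underline x,\overline x]$ with $\underline x<\overline x$. The
outcome at date $t\ge1$ is $y_t=\alpha+\beta x_t+\eps_t$, with independent
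$N(0,1)$ shocks. The truth is $\vartheta=(\alpha,\beta)$. A \textit{prior}
$\mu$ always means a nondegenerate Gaussian law on $\R^2$, and
$\F_t=\sigma(y_1,\dots,y_t)$.

\subsection{Posterior beliefs}
The posterior at date $t$ is Gaussian, with mean $\theta_t=(a_t,b_t)$ and
covariance
\[
 \Sigma_t=\begin{pmatrix}u_t+\bar x_t^2w_t&-\bar x_tw_t\\-\bar x_tw_t&w_t\end{pmatrix},
 \qquad u_t=\frac1{A_t},\quad w_t=\frac1{V_t}.
\]
Here $A_t$ is the effective sample size, $\bar x_t$ the \textit{average
action}, and $V_t$ the \textit{slope precision}. The \textit{state} is
$s_t=(a_t,b_t,u_t,\bar x_t,w_t)$, and a point of $\R^5$ is \textit{feasible}
when $u,w>0$. Define the \textit{action gap} $D_t=x_{t+1}-\bar x_t$, the
prediction error $I_{t+1}=y_{t+1}-a_t-b_tx_{t+1}$, and
$\kappa_t=A_t/(A_t+1)$. Bayes' rule reads
\begin{gather}
 A_{t+1}=A_t+1,\qquad \bar x_{t+1}=\bar x_t+\frac{D_t}{A_{t+1}},\qquad
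 V_{t+1}=V_t+\kappa_tD_t^2,\label{eq:design}\\
 \theta_{t+1}=\theta_t+J_tI_{t+1},\qquad
 J_t=\sigma_t^{-2}\,(u_t-\bar x_tw_tD_t,\ w_tD_t),\label{eq:means}
\end{gather}
where $\sigma_t^2=1+u_t+w_tD_t^2=A_{t+1}V_{t+1}/(A_tV_t)$.

\subsection{Decision rules and transversality}
A \textit{decision rule} is a Borel map $\Psi(\theta,\Sigma)$ with values in
$X$. We write $\psi(s)$ for the same rule as a function of the feasible state,
so that $x_{t+1}=\psi(s_t)$. Given a prior, $P^\psi_\vartheta$ is the law of
the process when the truth is $\vartheta$, and $P^{\mu,\psi}$ is its law when
$\vartheta$ is first drawn from $\mu$.

We call a parameter $\theta\in\R^2$ \textit{transversal} if $\Psi$ has a $C^1$
extension to a neighborhood of $(\theta,0)$ in the space of means and
symmetric matrices, and $h=\Psi(\cdot,0)$ satisfies
\[
 \gamma(\theta)=h_b(\theta)-h(\theta)h_a(\theta)\ne0.
\]
A \textit{modulus} is a continuous, concave, nondecreasing function
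$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is
\textit{H\"older} if $\omega(r)=O(r^\eta)$ as $r\downarrow0$ for some
$\eta>0$. A map $f$ \textit{has modulus $\omega$} if
$|f(z)-f(z')|\le C\omega(|z-z'|)$ on each compact subset of its domain, where
$C$ may depend on the subset.

\subsection{Complete learning}
\textit{Complete learning} is the event
$\mathcal C=\{\theta_t\to\vartheta,\ \Sigma_t\to0\}$. Let $\mathcal W$ be the
event that $V_\infty=\lim V_t$ is finite, that $\theta_t$ converges to a limit
with $b_\infty\ne\beta$, and that $x_t$ and $\bar x_t$ converge to a common
limit $x_\infty$ with $a_\infty+b_\infty x_\infty=\alpha+\beta x_\infty$. We
use the following known facts.

\begin{lemma}[{\citealp[Lemmas~3 and~A.1]{kky1}}]\label{lem:kky}
Fix a rule and a prior. Under $P^{\mu,\psi}$, the variable
$Z_{t+1}=I_{t+1}/\sigma_t$ is standard normal and independent of $\F_t$. Up to
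$P^{\mu,\psi}$-null sets, $\mathcal C=\{V_\infty=\infty\}$ and
$\mathcal W=\{V_\infty<\infty\}$.
\end{lemma}

\section{Main Results}\label{sec:results}

\subsection{Failure of complete learning at every regular parameter}

\begin{definition}[Regular parameters]\label{def:regular}
A transversal parameter $\theta$ is \textit{H\"older regular} if the extension
of $\Psi$ can be chosen with H\"older continuous first derivatives. The
exponent $\eta\in(0,1]$ may depend on $\theta$. A parameter $\theta$ is
\textit{locally constant} if there is $x^c\in X$ such that $\psi=x^c$ at all
feasible states near $(\theta,0,x^c,0)$, and $\psi(s_n)\to x^c$ whenever
feasible states $s_n$ converge to $(\theta',0,\bar x,0)$ with $\theta'$ near
$\theta$ and $\bar x\in X$. Let $\Theta^H_\psi$ be the open set of parameters
that are H\"older regular or locally constant.
\end{definition}

The regular set of \citet{kky1} is the subset obtained by requiring $\eta=1$.
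The next theorem is proved in Appendix~\ref{app:failure}.

\begin{theorem}[Failure at every regular parameter]\label{thm:main}
Fix a rule $\psi$, a prior, and any truth $\vartheta\in\R^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P^\psi_\vartheta$-almost surely, $(\theta_t,\Sigma_t)$ does not converge
to a point of $\Theta^H_\psi\times\{0\}$. In particular,
\[
 P^\psi_\vartheta(\mathcal C)=0\qquad\text{for every }\vartheta\in\Theta^H_\psi.
\]
\item If $\vartheta$ is merely transversal, then
\[
 \liminf_{t\to\infty}\frac{\log V_t}{\log t}=0
 \qquad P^\psi_\vartheta\text{-almost surely}.
\]
\end{enumerate}
Both parts remain true if beliefs are updated by
\eqref{eq:design}--\eqref{eq:means} and the shocks are i.i.d.\ with mean zero,
variance one and finite moments of all orders.
\end{theorem}

The last sentence covers a decision maker who runs recursive least squares on
non-Gaussian data. With Gaussian shocks, integrating part~(i) over the prior
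and applying Lemma~\ref{lem:kky} gives all the conclusions of
\citet[Theorem~5]{kky1} on the larger set $\Theta^H_\psi$.

\begin{corollary}[Incorrect learning]\label{cor:bayes}
For every prior $\mu$, $P^{\mu,\psi}(V_t\to\infty,\ \vartheta\in\Theta^H_\psi)=0$.
Hence $P^{\mu,\psi}(\mathcal W,\ \vartheta\in B)=\mu(B)$ for Borel
$B\subseteq\Theta^H_\psi$, and $P^\psi_\vartheta(\mathcal W)=1$ for
Lebesgue-almost every $\vartheta\in\Theta^H_\psi$.
\end{corollary}

In the statement about $\mathcal W$, unlike the one about $\mathcal C$, the
word ``almost'' cannot be deleted, since a point estimate may be right by
accident.

\begin{example}[Advertising]
A myopic firm with payoff $y-x^2/2$ chooses the point of $X$ nearest to $b_t$.
By Theorem~\ref{thm:main}, it almost surely fails to learn completely whenever
$\beta\notin\{\underline x,\overline x\}$, whatever its prior. If that prior
happens to have $b_0=\bar x_0=\beta\in\operatorname{int}X$, then $D_t=0$,
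$V_t=V_0$ and $b_t=\beta$ forever. The firm learns nothing about the slope,
and yet $P^\psi_\vartheta(\mathcal W)=0$.
\end{example}

The proof of Theorem~\ref{thm:main} separates two speeds of learning. To first
order, a suitably centered action gap obeys
\begin{equation}\label{eq:heuristic}
 \widetilde D_{t+1}\approx
 \Bigl(1+\frac{\gamma}{V_t}I_{t+1}-\frac1t\Bigr)\widetilde D_t .
\end{equation}
The random factor contracts the gap at a rate of order $V_t^{-2}$. Under a
fixed truth, however, $I_{t+1}$ has a conditional mean of order $t^{-1/2}$,
which can expand the gap at a rate of order $V_t^{-1}t^{-1/2}$.

When $V_t$ is well below $\sqrt t$, contraction dominates. We linearize the
rule once per block of $V_t^2$ periods. The Taylor error is then paid once per
block and not once per period, which is why an arbitrarily small exponent is
enough. The outcome is that precision, with high probability, never doubles
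again.

When $V_t$ stays near $\sqrt t$, the two rates are comparable. Here we add half
the squared standardized estimation error to the logarithm of the normalized
gap, which absorbs the effect of the conditional mean. This shows that the gap
must eventually keep one sign. The posterior probability that the slope exceeds
its true value then behaves almost like a bounded sub- or supermartingale, and
it cannot fluctuate as much as the growth of $V_t$ requires.

\subsection{Complete learning below the H\"older threshold}
To show that H\"older continuity is needed, it is enough to consider rules
$x_{t+1}=h(\theta_t)$ of the posterior mean. Let $\mathcal T$ be the set of
$C^1$ maps $h:\R^2\to\operatorname{int}X$ with $h_b\ne h\,h_a$ everywhere. It
contains, for example, every $C^1$ function of $b$ alone with positive
derivative and values in $\operatorname{int}X$. We give $\mathcal T$ the
topology of locally uniform convergence of $h$ and $\nabla h$. It is a
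$G_\delta$ subset of the Fr\'echet space $C^1(\R^2)$, and so a Baire space.
From here on the shocks are Gaussian. The proofs are in
Appendix~\ref{app:learning}.

\begin{theorem}[Complete learning under transversality]\label{thm:sharp}
Let $\omega$ be a modulus that is not H\"older. There is a dense set of rules
$h\in\mathcal T$ such that $\nabla h$ has modulus $\omega$ and
\[
 P^{\mu,h}(\mathcal C)=1\qquad\text{for every prior }\mu.
\]
For each such rule and each prior, $P^h_\vartheta(\mathcal C)=1$ for
Lebesgue-almost every $\vartheta$.
\end{theorem}

For instance, $\omega(r)$ may equal $\exp(-\sqrt{\log(1/r)})$ near zero, which
vanishes faster than every power of $1/\log(1/r)$. Theorems~\ref{thm:main}
and~\ref{thm:sharp} together classify all moduli.

\begin{corollary}[The exact threshold]\label{cor:threshold}
A modulus $\omega$ is H\"older if and only if the following holds:
$P^\psi_\vartheta(\mathcal C)=0$ for every prior, every rule, and every
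transversal $\vartheta$ such that $\nabla\Psi$ has modulus $\omega$ near
$(\vartheta,0)$.
\end{corollary}

The following heuristic explains the threshold. Suppose that precision has
nearly stopped growing, and put $\lambda=\gamma/V_t$. The nonlinearity of the
rule adds to \eqref{eq:heuristic} a disturbance of size about $\omega(1/t)/t$.
A gap of size $z$ is amplified to order one with probability about $z^\nu$,
where $\nu>0$ solves $E|1+\lambda\eps|^\nu=1$. So the expected number of
amplifications is about
\[
 \sum_t\bigl(\omega(1/t)/t\bigr)^\nu .
\]
As precision grows, $\nu$ tends to one, so the sum is eventually finite for a
H\"older modulus. But the multiplier has mean one and can be negative, so $\nu$
is always strictly below one. The sum therefore diverges for every other
modulus.

\citet[Corollary~6]{kky1} show that a generic $C^2$ rule almost surely fails to
learn. In the $C^1$ topology on transversal rules the conclusion is the
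opposite.

\begin{corollary}[Generic rules]\label{cor:generic}
The rules $h\in\mathcal T$ with $P^{\mu,h}(\mathcal C)=1$ for every prior $\mu$
form a dense $G_\delta$ subset of $\mathcal T$.
\end{corollary}

\section{Conclusion}
Under transversality, the failure to learn is a property of each regular
parameter. It does not rely on drawing the truth from the prior, on Gaussian
shocks, or on Lipschitz derivatives. It does rely on a power bound for the
modulus of the derivatives, and under Gaussian shocks no weaker modulus will
do. Rougher rules can reach the truth through rare bursts of accidental
experimentation. Even so, by Theorem~\ref{thm:main}(ii), their slope precision
falls below every power of the sample size infinitely often.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Posterior foundations}\label{app:foundations}
In this appendix and the next, $P=P^\psi_\vartheta$, the shocks are as in the
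last sentence of Theorem~\ref{thm:main}, and
\[
 \delta=1/1000.
\]
Since $X$ is compact, $\bar x_t$, $D_t$ and $\sigma_t$ are bounded and
$V_t=O(t)$. Constants in almost-sure $O(\cdot)$ statements may depend on the
path. For $\F_j$-measurable $f_j$ we use two standard facts, the martingale
strong law and Burkholder's inequality \citep[Chapter~2]{hh1980}.
\begin{enumerate}[label=(M\arabic*)]
\item Let $\zeta_j=\eps_j$ or $\zeta_j=\eps_j^2-1$. Almost surely,
$\sum_{j<t}f_j\zeta_{j+1}$ converges if $\sum_jf_j^2<\infty$, and is
$o(\sum_{j<t}f_j^2)$ otherwise.
\item For $p\ge2$,
$\bigl\|\sup_t|\sum_{j<t}f_j\eps_{j+1}|\bigr\|_p\le C_p\bigl\|(\sum_jf_j^2)^{1/2}\bigr\|_p$.
\end{enumerate}
Put $m_t=1-\sigma_t^{-2}$ and
\begin{gather*}
 \xi_t=\alpha+\beta\bar x_t-a_t-b_t\bar x_t,\qquad e_t=\xi_t+(\beta-b_t)D_t,\\
 Q_t=(\theta_t-\vartheta)^\top\Sigma_t^{-1}(\theta_t-\vartheta)=A_t\xi_t^2+V_t(b_t-\beta)^2 .
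\end{gather*}
Then $I_{t+1}=\eps_{t+1}+e_t$, and \eqref{eq:design}--\eqref{eq:means} give
\begin{align}
 A_{t+1}\xi_{t+1}&=A_t\xi_t-\eps_{t+1},\label{eq:xi}\\
 V_{t+1}(b_{t+1}-\beta)&=V_t(b_t-\beta)+\kappa_tD_t(\eps_{t+1}+\xi_t),\label{eq:slope}\\
 Q_{t+1}-Q_t&=\eps_{t+1}^2-\sigma_t^{-2}I_{t+1}^2.\label{eq:Q}
\end{align}
The last identity is the completion of the square in Bayes' rule, evaluated at
$\vartheta$. Part~(b) of the next lemma is the estimate of \citet{lw1982}; we
include its short proof.

\begin{lemma}[Fixed-truth estimates]\label{lem:basic}
Almost surely:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eps_t=o(t^\delta)$, $A_t\xi_t^2=O(\log\log t)$, and $\sum_{j<t}\xi_j^2\sim\log t$;
\item $Q_t+\sum_{j<t}e_j^2=O(\log t)$;
\item $\sum_{j<t}\kappa_jD_j\eps_{j+1}=o(\sqrt{V_t\log t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from the Borel--Cantelli lemma, and the second from
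\eqref{eq:xi} and the law of the iterated logarithm. For the third, sum
\[
 A_{j+1}\xi_{j+1}^2-A_j\xi_j^2=\eps_{j+1}^2/A_{j+1}-2\kappa_j\xi_j\eps_{j+1}-\kappa_j\xi_j^2
\]
over $j<t$ and apply (M1) to the first two terms on the right.

(b) By \eqref{eq:Q},
$Q_{j+1}-Q_j=m_j\eps_{j+1}^2-\sigma_j^{-2}(2e_j\eps_{j+1}+e_j^2)$. Also
$\sum_{j<t}m_j\le\sum_{j<t}\log\sigma_j^2=\log(A_tV_t/(A_0V_0))=O(\log t)$. Sum
over $j<t$, and use (M1) and the boundedness of $\sigma_j$.

(c) For $k\ge1$, apply (M2) with $p=8$ to
$f_j=\kappa_jD_j\mathbf 1\{V_{j+1}\le2^k\}$, which has $\sum f_j^2\le2^k$. The
supremum exceeds $2^{k/2}k^{1/4}$ with probability $O(k^{-2})$. By the
Borel--Cantelli lemma, the sum in (c) is $O(V_t^{1/2}(\log t)^{1/4})$.
\end{proof}

\begin{lemma}[A maximal bound]\label{lem:max}
Let $f_j$ be $\F_j$-measurable with $|f_j|\le j^{-1/2+2\delta}$, and put
$L_{S,t}=\sum_{S\le j<t}(f_j\eps_{j+1}-f_j^2/3)$. Almost surely,
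$\sup_{t\ge S}L_{S,t}\le20\delta\log S$ for all large $S$.
\end{lemma}

\begin{proof}
Let $n_k=\lceil k^{1/(6\delta)}\rceil$. Then
$\sum_{n_k\le j<n_{k+1}}f_j^2\le Ck^{-1/3}$. By (M2) with $p=8$ and the
Borel--Cantelli lemma, $|L_{n_k,S}|\le2$ for $n_k\le S\le n_{k+1}$ and all
large $k$.

Since $|1+z|\le1+z+2|z|^3$, we have
$E[\,|1+\frac23f_j\eps_{j+1}|\mid\F_j]\le1+Cj^{-3/2+6\delta}$, and the product
of these bounds is finite. By the maximal inequality for nonnegative
supermartingales, $\sup_t\prod_{n_k\le j<t}|1+\frac23f_j\eps_{j+1}|$ exceeds
$k^2$ with probability $O(k^{-2})$, hence for finitely many $k$ only. By
Taylor's formula, Lemma~\ref{lem:basic}(a) and the convergence of
$\sum f_j^2(\eps_{j+1}^2-1)$, the logarithm of the product is
$\frac23L_{n_k,t}+o(1)$ as $k\to\infty$, uniformly in $t$. So for
$n_k\le S<n_{k+1}$, $t\ge S$ and large $k$, we get
$L_{S,t}\le3\log k+3\le18\delta\log S+3$.
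\end{proof}

\section{Proof of failure at every regular parameter}\label{app:failure}
For a transversal parameter $\theta^\circ$, put
$s^\circ=(\theta^\circ,0,h(\theta^\circ),0)$ and $\gamma=\gamma(\theta^\circ)$.
The covariance is a polynomial in $(u,\bar x,w)$. After multiplying by a smooth
cutoff, the extension of $\Psi$ therefore gives a compactly supported $C^1$
function $\bar\psi$ on $\R^5$ that equals $\psi$ at feasible states near
$s^\circ$. Let $\omega$ be a modulus with
$|\nabla\bar\psi(s)-\nabla\bar\psi(s')|\le\omega(|s-s'|)$ on $\R^5$. If
$\theta^\circ$ is H\"older regular, take $\omega(r)=Cr^\eta$. Put
$\Gamma=\bar\psi_b-\bar x\bar\psi_a$. Then $\Gamma(s^\circ)=\gamma$, and
$\bar\psi_{\bar x}(s^\circ)=0$ because $\Sigma=0$ whenever $u=w=0$.

\subsection{Slow growth of precision}

\begin{lemma}[Trapping]\label{lem:slow}
Let $\theta^\circ$ be transversal and let $K\ge2$ be an integer. If
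$\theta^\circ$ is H\"older regular, $K=\infty$ is also allowed. There is an
open neighborhood $\N$ of $s^\circ$ such that, almost surely, the following
implication holds. If $V_t\to\infty$, and $s_t\in\N$ and $V_t\ge t^{1/K}$ for
all large $t$, then $V_t\ge t^{1/2-\delta}$ for all large $t$.
\end{lemma}

\begin{proof}
\emph{Constants.} If $K<\infty$, put $c=0$ and $\nu=1-1/(4K^2)$. If
$K=\infty$, put $c=\min\{\eta,\delta\}/2$ and choose $\nu\in(1/(1+c),1)$. For
all real $z$, $|1+z|^\nu\le1+\nu z-\nu(1-\nu)z^2/2+C|z|^3$. Hence
\begin{equation}\label{eq:fractional}
 E|1+\lambda\eps_1|^\nu\le1-\nu(1-\nu)\lambda^2/4
\end{equation}
for small $|\lambda|$. Let $\N$ be a ball about $s^\circ$ on which
$\bar\psi=\psi$ at feasible states, $|\Gamma|\ge|\gamma|/2$, $|w|\le1$, and
$\lambda=\Gamma w$ satisfies \eqref{eq:fractional}. Below, the constants $C$ do
not depend on dates or histories.

\emph{Reduction to quiet dates.} Let $\mathcal E_N$ be the event that
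$V_t\to\infty$ and that
\begin{equation}\label{eq:EN}
 s_t\in\N,\qquad Q_t\le\log^2t,\qquad V_t\ge t^{1/K}
\end{equation}
for all $t\ge N$. By Lemma~\ref{lem:basic}(b), it suffices to prove the
conclusion on each $\mathcal E_N$. Call a date $T$ \textit{quiet} if
\[
 V_T\le2T^{1/2-\delta}\qquad\text{and}\qquad V_TD_T^2\le4T^{-2\delta}.
\]
If $t$ is large and $V_t<t^{1/2-\delta}$, then by \eqref{eq:design} some
$T\in[t/2,t)$ has $D_T^2\le4V_t/t$, and this $T$ is quiet. We will show that
$P(\mathcal E_N\mid\F_T)\le1/2$ whenever $T$ is quiet and exceeds a
deterministic bound. By L\'evy's zero--one law,
$P(\mathcal E_N\mid\F_T)\to1$ almost surely on $\mathcal E_N$. So there are
only finitely many quiet dates on $\mathcal E_N$, and the lemma follows.

Condition on $\F_T$, where $T\ge N$ is large and quiet. We may assume
\eqref{eq:EN} at $t=T$. Put
\[
 v=V_T,\qquad n=\lceil v^2\rceil,\qquad S_i=T+in,\qquad \ell_t=v^{-1/2}(\log t)^{-2}.
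\]
For $S\ge T$ we have $v^2/S\le4S^{-2\delta}$ and $v^{3/2}/S\le3S^{-1/4}$. In
the rest of this proof $D_t$ means $\bar\psi(s_t)-\bar x_t$, which is the
actual gap when $s_t\in\N$. Let $\tau$ be the first date $t\ge T$ at which
\[
 s_t\notin\N,\quad\text{or}\quad Q_t>\log^2t,\quad\text{or}\quad V_t>2v,
 \quad\text{or}\quad|D_t|>\ell_t .
\]
Then $\tau>T$. For $T\le t<\tau$ define the centered gap
\[
 \widetilde D_t=D_t+o_t,\qquad
 o_t=\frac{\bar\psi_a(s_t)\,u_t}{\Gamma(s_t)\,w_t},\qquad|o_t|\le Cv/t.
\]

\emph{Step 1: movement within a block.} Fix $S=S_i$ and work on
$\{\tau>S\}$, with norms conditional on $\F_S$. For $S\le t\le S+n$ put
\[
 d=|D_S|+v/S,\qquad M_t=d+\max_{S\le j\le t\wedge\tau}|s_j-s_S|,\qquad M=M_{S+n}.
\]
Since $\bar\psi$ is Lipschitz, $|D_j|\le CM_j$ for $S\le j\le\tau\wedge(S+n)$.
For $S\le j<\tau\wedge(S+n)$, the recursions and the bound $Q_j\le\log^2j$ give
\begin{equation}\label{eq:increments}
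\begin{gathered}
 |J_j|\le CM_j/v,\qquad v|e_j|\le C\bigl(S^{-\delta}+\sqrt v\,|D_j|\bigr)\log S\le C,\\
 |u_{j+1}-u_j|+|\bar x_{j+1}-\bar x_j|+|w_{j+1}-w_j|\le Cv^{-2}M_j\bigl(S^{-2\delta}+|D_j|\bigr).
\end{gathered}
\end{equation}
Thus $s_{j+1}-s_j$ is the sum of $\eps_{j+1}$ times an $\F_j$-measurable vector
of size at most $CM_j/v$ and a drift of size at most $CM_j/v^2$. By (M2),
Minkowski's inequality and $n\le2v^2$,
\[
 \|M_t\|_4^2\le Cd^2+Cv^{-2}\sum_{S\le j<t}\|M_j\|_4^2 .
\]
Gronwall's inequality yields
\begin{equation}\label{eq:M}
 \|M\|_4\le Cd.
\end{equation}

\emph{Step 2: linearization over a block.} Define
\[
 \Omega_S(r)=\omega(r)+\bigl(S^{-\delta}+\sqrt v\,r\bigr)\log S .
\]
This function is concave and nonnegative, and $M\ge d$. So
$\Omega_S(M)\le(M/d)\Omega_S(d)$, and \eqref{eq:M} gives
$\|M\Omega_S(M)\|_2\le Cd\,\Omega_S(d)$.

Put $\lambda=\Gamma(s_S)w_S$, so that $\gamma^2/16\le n\lambda^2\le C$. With
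the derivatives evaluated at $s_S$,
\begin{align*}
 \nabla_\theta\bar\psi\cdot J_j&=\sigma_j^{-2}\bigl[\bar\psi_au_j+(\bar\psi_b-\bar x_j\bar\psi_a)w_jD_j\bigr],\\
 \lambda(D_j+o_S)&=\bar\psi_au_S+(\bar\psi_b-\bar x_S\bar\psi_a)w_SD_j .
\end{align*}
For $j<\tau$ in the block, $1-u_j/u_S$ and $|\bar x_j-\bar x_S|$ are at most
$Cn/S$. Also $1-w_j/w_S\le Cn\ell_SM/v\le C\sqrt v\,M$ and
$1-\sigma_j^{-2}\le1/S+CM$. The two displayed quantities therefore differ by at
most $Cv^{-1}M\Omega_S(M)$.

Expand $\bar\psi(s_{t\wedge\tau})$ once, around $s_S$, for $S\le t\le S+n$. The
Taylor remainder is at most $M\omega(M)$. By \eqref{eq:increments}, the changes
in $(u,\bar x,w)$ and the drift $\sum J_je_j$ contribute at most
$CM\Omega_S(M)$. Applying (M2) to the difference of coefficients just
estimated, we obtain
\[
 D_{t\wedge\tau}+o_S=\widetilde D_S+\lambda\sum_{S\le j<t\wedge\tau}(D_j+o_S)\eps_{j+1}+R_t,
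 \qquad\|R_t\|_2\le Cd\,\Omega_S(d).
\]
Let
$U_t=D_{t\wedge\tau}+o_S-\widetilde D_S\prod_{S\le j<t\wedge\tau}(1+\lambda\eps_{j+1})$.
Then $U_t=\lambda\sum_{S\le j<t\wedge\tau}U_j\eps_{j+1}+R_t$, and Gronwall's
inequality gives $\|U_{S+n}\|_2\le Cd\,\Omega_S(d)$. On $\{\tau>S+n\}$, the
bounds on the relative changes of $u$ and $w$ also give
$|o_{S+n}-o_S|\le Cd\,\Omega_S(M)$. Since $|\cdot|^\nu$ is subadditive,
\eqref{eq:fractional} now implies
\begin{equation}\label{eq:block}
 E\bigl[|\widetilde D_{S+n}|^\nu;\ \tau>S+n\bigm|\F_S\bigr]
 \le\rho\,|\widetilde D_S|^\nu+C\bigl(d\,\Omega_S(d)\bigr)^\nu,
\end{equation}
where $\rho=\exp(-\nu(1-\nu)\gamma^2/64)<1$.

\emph{Step 3: summing over blocks.} We have
$d\le C\max\{|\widetilde D_S|,v/S\}$ and $|\widetilde D_S|\le C\ell_S$.
Uniformly in $S\ge T$ and in $v$, as $T\to\infty$,
\[
 \Omega_S(\ell_S)\to0,\qquad \ell_S/\ell_{S+n}\to1,\qquad\Omega_S(v/S)\le CS^{-c}.
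\]
Hence $d\,\Omega_S(d)\le o(1)|\widetilde D_S|+CvS^{-1-c}$. Put
$Y_i=|\widetilde D_{S_i}/\ell_{S_i}|^\nu\mathbf 1\{\tau>S_i\}$. For large $T$,
\eqref{eq:block} gives
\[
 EY_{i+1}\le\tfrac{1+\rho}2\,EY_i+Cv^{3/2}S_i^{-\nu(1+c)}\log^2S_i .
\]
The dates $S_i$ are $n$ apart, with $v^2\le n\le T$, so
\[
 \sum_{i:\,S_i<T^K}EY_i\le CY_0+Cv^{-1/2}\sum_{T\le t<2T^K}t^{-\nu(1+c)}\log^2t .
\]
Because $T$ is quiet, $Y_0\le C(T^{-\delta}\log^2T)^\nu$. If $K=\infty$, the
last sum is the tail of a convergent series, and $v\ge1$. If $K<\infty$, it is
at most $CT^{1/(4K)}\log^2T$, while $v^{-1/2}\le T^{-1/(2K)}$. In both cases the
right side tends to zero uniformly. Write $d_i$ for the value of $d$ in block
$i$. Since $Y_i\le C$ and $\sum_i(v/(S_i\ell_{S_i}))^2\le CvT^{-1}\log^4T$,
\[
 \Delta:=\sum_{i:\,S_i<T^K}E\bigl[(d_i/\ell_{S_i})^2;\ \tau>S_i\bigr]\longrightarrow0
\]
uniformly as $T\to\infty$.

\emph{Step 4: exit.} On $\mathcal E_N$, $\tau$ is finite. It is also at most
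$T^K$, because $V_{T^K}\ge T>2v$ when $K<\infty$. By \eqref{eq:EN}, the exit
occurs through $|D_\tau|>\ell_\tau$ or $V_\tau>2v$. By \eqref{eq:M} and
Chebyshev's inequality in each block, an exit of the first kind by date $T^K$
has probability at most $C\Delta$. Since $\ell_t^2\le1/v$, \eqref{eq:M} also
gives $E[V_{\tau\wedge T^K}-v]\le Cn\Delta/v\le Cv\Delta$. So an exit of the
second kind by date $T^K$ has probability at most $C\Delta$. Hence
$P(\mathcal E_N\mid\F_T)\le C\Delta\le1/2$ for large $T$.
\end{proof}

\subsection{Fast growth of precision}

\begin{lemma}[No growth at the critical rate]\label{lem:fast}
If the truth $\vartheta$ is transversal, then
$P(V_t\ge t^{1/2-\delta}\text{ for all large }t)=0$.
\end{lemma}

\begin{proof}
Take $\theta^\circ=\vartheta$ and $x^*=h(\vartheta)$. All processes introduced
below are adapted and defined on every path. We discard the null sets on which
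(M1), Lemma~\ref{lem:basic} or Lemma~\ref{lem:max} fails for them. We then fix
a path with $V_t\ge t^{1/2-\delta}$ for large $t$ and derive a contradiction.

\emph{Step 1: rates.} By Lemma~\ref{lem:basic}(b),
$|\theta_t-\vartheta|+|\Sigma_t|=o(t^{-1/4+\delta})$. The rule is Lipschitz near
$(\vartheta,0)$, so $x_{t+1}-x^*$, and hence $\bar x_t-x^*$, obey the same
bound. Thus $s_t\to s^\circ$ and
\begin{equation}\label{eq:rates}
\begin{gathered}
 D_t=o(t^{-1/4+\delta}),\qquad V_t=O(t^{1/2+2\delta}),\\
 |e_t|+w_t=o(t^{-1/2+2\delta}),\qquad m_t+w_tD_t^2=O(t^{-1+3\delta}).
\end{gathered}
\end{equation}
Split $\sum_{j<t}\kappa_jD_j\xi_j$ at $t'=\lceil t^{0.9}\rceil$. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:basic}(a), its absolute value is
at most $O(\sqrt{V_{t'}\log t})+\sqrt{(0.1+o(1))V_t\log t}$. Here
$V_{t'}=o(V_t)$ by \eqref{eq:rates}. So \eqref{eq:slope} and
Lemma~\ref{lem:basic}(a) and (c) give
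\begin{equation}\label{eq:Qsmall}
 Q_t\le(0.1+o(1))\log t .
\end{equation}

\emph{Step 2: distance from the steady states.} The function
\[
 (b,\bar x,w)\longmapsto\bar\psi\bigl(\alpha+(\beta-b)\bar x,\,b,\,0,\,\bar x,\,w\bigr)-\bar x
\]
vanishes at $(\beta,x^*,0)$. There its derivative in $b$ is $\gamma$ and its
derivative in $\bar x$ is $-1$. Its zero set near that point is thus a $C^1$
graph $b=\phi(\bar x,w)$, with $\phi_{\bar x}(x^*,0)=1/\gamma$. Put
$G_t=\gamma(b_t-\phi(\bar x_t,w_t))$, and $G_t=0$ where $\phi$ is undefined.
Since $a_t=\alpha+(\beta-b_t)\bar x_t-\xi_t$, the mean value theorem gives
\begin{align}
 D_t&=(1+o(1))G_t+O(t^{-1/2}\log t),\label{eq:DG}\\
 G_{t+1}-G_t&=\gamma\sigma_t^{-2}w_tD_tI_{t+1}-(1+o(1))D_t/t+O(w_t^2D_t^2).\label{eq:G}
\end{align}
No second derivative is needed here, because $G$ is linear in $b$.

Call $t$ \textit{active} if $|G_t|\ge t^{-0.45}$. Put
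$\lambda_t=\gamma\sigma_t^{-2}w_tD_t/G_t$ at active dates and $\lambda_t=0$ at
other dates. Along active dates, $D_t\sim G_t$, $\lambda_t\sim\gamma w_t$, and
\begin{equation}\label{eq:ratio}
 G_{t+1}/G_t=1+\lambda_tI_{t+1}-1/t+o(\lambda_t^2+1/t)\longrightarrow1 .
\end{equation}
Put $f_t=\lambda_t-e_t$ if $|\lambda_t-e_t|\le t^{-1/2+2\delta}$, and $f_t=0$
otherwise. On our path the first case holds for all large $t$.

\emph{Step 3: a potential.} Define
\[
 H_t=\tfrac12\log\bigl(A_tG_t^2/V_t\bigr)+\tfrac12Q_t\in[-\infty,\infty).
\]
Along active dates, \eqref{eq:ratio}, \eqref{eq:Q}, \eqref{eq:rates} and
$\eps_t=o(t^\delta)$ give
\begin{align*}
 \log(G_{t+1}/G_t)&=\lambda_t\eps_{t+1}+\lambda_te_t-\tfrac12\lambda_t^2\eps_{t+1}^2-1/t+o(\lambda_t^2+1/t),\\
 \log\frac{A_{t+1}V_t}{A_tV_{t+1}}&=2\log\frac{A_{t+1}}{A_t}-\log\sigma_t^2=2/t-m_t+o(1/t),\\
 Q_{t+1}-Q_t&=-2e_t\eps_{t+1}-e_t^2+m_t\eps_{t+1}^2+o(1/t).
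\end{align*}
Adding the first line to half of the other two,
\[
 H_{t+1}-H_t=f_t\eps_{t+1}-\tfrac12f_t^2+\tfrac12(m_t-\lambda_t^2)(\eps_{t+1}^2-1)+o(\lambda_t^2+1/t).
\]
The series $\sum(m_t-\lambda_t^2)(\eps_{t+1}^2-1)$ converges by (M1). Also
$\lambda_t^2\le2f_t^2+2e_t^2$ for large $t$, and $\sum_{j<t}e_j^2=O(\log t)$.
So, if $S$ is large and every date in $[S,t)$ is active,
\begin{equation}\label{eq:H}
 H_t\le H_S+\sum_{S\le j<t}\bigl(f_j\eps_{j+1}-f_j^2/3\bigr)+o(\log t),
\end{equation}
where the last term does not depend on $S$.

\emph{Step 4: the gap eventually keeps its sign.} If $t$ is large and $t$ or
$t-1$ is inactive, then $|G_t|\le2t^{-0.45}$ by \eqref{eq:DG} and \eqref{eq:G}.
By \eqref{eq:Qsmall}, such dates have
\[
 H_t\le(-0.15+\delta/2+o(1))\log t\le-0.14\log t .
\]
Suppose that there are arbitrarily large inactive dates $T$. For an active
$t\in[T,T^2]$, let $S-1$ be the last inactive date before $t$. Then
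\eqref{eq:H} and Lemma~\ref{lem:max} give
$H_t\le-0.14\log S+0.02\log S+o(\log T)$. Hence $H_t\le-0.1\log T$ on all of
$[T,T^2]$. Since $Q_t\ge0$, \eqref{eq:DG} gives $w_tD_t^2=O(T^{-0.2}/t)$ on
this interval, so $V_{T^2}/V_T\to1$. This contradicts
$V_{T^2}\ge T^{1-2\delta}$ and $V_T=O(T^{1/2+2\delta})$.

So all large dates are active. By \eqref{eq:ratio}, $\gamma D_t$ eventually has
a constant sign $\varsigma\in\{-1,1\}$. Moreover $tw_tD_t^2\ge1/4$ for $t$ in
an infinite set $\mathcal S$, since otherwise $V_t=O(t^{1/4})$. For large
$t\in\mathcal S$ we have $H_t\ge-1$. By \eqref{eq:H} and (M1),
\begin{equation}\label{eq:fsmall}
 \sum_{j<t}f_j^2=o(\log t)\qquad(t\in\mathcal S).
\end{equation}

\emph{Step 5: a gap of one sign is impossible.} Put
\[
 z_t=\varsigma\sqrt{V_t}\,(b_t-\beta),\qquad p_t=\varsigma\kappa_tD_t/\sqrt{V_{t+1}} .
\]
These are adapted for each of the two fixed values of $\varsigma$, so (M1) is
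available. We have $z_{t+1}=z_t\sqrt{V_{t+1}/V_t}+p_tI_{t+1}$ and
$z_t^2\le Q_t$. By \eqref{eq:rates},
\[
 z_{t+1}-z_t=p_tI_{t+1}+\tfrac12z_tp_t^2+O(t^{-1.9}),\qquad
 \sum_{j<t}p_j^2=\log V_t+O(1).
\]
Let $\Phi$ be the standard normal distribution function and $\Lambda=\Phi^2$.
Then $\Lambda$ and its first three derivatives are bounded, $\Lambda'\ge0$, and
$\Lambda''(z)+z\Lambda'(z)=2\Phi'(z)^2$. Taylor's formula gives
\begin{align*}
 \Lambda(z_{t+1})-\Lambda(z_t)={}&\Phi'(z_t)^2p_t^2+\Lambda'(z_t)p_te_t+\Lambda'(z_t)p_t\eps_{t+1}\\
 &+\tfrac12\Lambda''(z_t)p_t^2(\eps_{t+1}^2-1)+O(t^{-1.4}).
\end{align*}
For large $t$, both $p_t$ and $\lambda_t$ have the sign of $\gamma$, so
$p_te_t=p_t\lambda_t-p_tf_t\ge-|p_tf_t|$. Sum the expansion, and use (M1), the
Cauchy--Schwarz inequality and \eqref{eq:fsmall}. The result is
\begin{equation}\label{eq:qv}
 \sum_{j<t}\Phi'(z_j)^2p_j^2=o(\log t)\qquad(t\in\mathcal S).
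\end{equation}
On the other hand, $z_j^2p_j^2\le(b_j-\beta)^2D_j^2=(e_j-\xi_j)^2$. So
Lemma~\ref{lem:basic} gives $\sum_{j<t}z_j^2p_j^2\le C'\log t$ for some finite
$C'>0$ and all large $t$. Since $\sum_{j<t}p_j^2\ge0.4\log t$ for large $t$,
the dates with $z_j^2\le5C'$ contribute at least $0.2\log t$ to this last sum.
This contradicts \eqref{eq:qv}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(\theta_t,\Sigma_t)\to(\theta^\circ,0)$ with $\theta^\circ$ transversal,
then $x_t\to h(\theta^\circ)$. So $\bar x_t\to h(\theta^\circ)$ and
$s_t\to s^\circ$. We use this in both parts.

\emph{Part (i).} Suppose that $(\theta_t,\Sigma_t)\to(\theta^\circ,0)$, so that
$V_t\to\infty$. For locally constant $\theta^\circ$ the argument of
\citet{kky1} applies on every path. The limit points of $\bar x_t$ lie in $X$,
so $x_t\to x^c$, then $\bar x_t\to x^c$, and then $x_t=x^c$ for large $t$. From
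that date $A_tD_t$ is constant, so $V_\infty<\infty$, a contradiction.

The states $s^\circ$ of all H\"older regular parameters are covered by
countably many of the neighborhoods of Lemma~\ref{lem:slow} with $K=\infty$.
Outside a null set, convergence to a H\"older regular $\theta^\circ$ therefore
implies $V_t\ge t^{1/2-\delta}$ for large $t$. Lemma~\ref{lem:basic}(b) then
forces $\theta^\circ=\vartheta$. So $\vartheta$ is transversal, and by
Lemma~\ref{lem:fast} the event has probability zero.

\emph{Part (ii).} The lower limit is nonnegative because $V_t\ge V_0$. If it is
positive, then $V_t\ge t^{1/K}$ for some integer $K\ge2$ and all large $t$. On
this event, Lemma~\ref{lem:basic}(b) gives
$(\theta_t,\Sigma_t)\to(\vartheta,0)$ almost surely. By Lemma~\ref{lem:slow}
with $\theta^\circ=\vartheta$ and Lemma~\ref{lem:fast}, the event is null for
each $K$.
\end{proof}

\section{Proof of complete learning below the threshold}\label{app:learning}
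Here $P=P^{\mu,h}$, and $Z$ is a standard normal variable. Put
$F(a,b)=2\cos a+\cos b$.

\subsection{Two auxiliary facts}

\begin{lemma}[Uniform nonlinearity]\label{lem:nonlinear}
For compact $\mathcal K\subset\R^2\setminus\{0\}$ there is $p>0$ such that
\[
 P\bigl(|Z|\le1,\ |F(\theta+qZ)-L(Z)|\ge p\bigr)\ge p
\]
for all $\theta\in\R^2$, $q\in\mathcal K$ and affine $L:\R\to\R$.
\end{lemma}

\begin{proof}
Otherwise $F(\theta^i+q^iz)-L^i(z)\to0$ in measure on $[-1,1]$ along some
sequence. By periodicity and compactness we may assume that
$\theta^i\to\theta$, that $q^i\to q\ne0$, and that the convergence holds almost
everywhere. Then $z\mapsto F(\theta+qz)$ is affine on $[-1,1]$. Being analytic
and bounded, it is constant on $\R$. But if $q_1\ne0$, its first term has
oscillation $4$ and its second at most $2$. If $q_1=0$, the first term is
constant and the second is not.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amplify}
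For $\lambda\ne0$ there are $\nu,\epsilon\in(0,1)$, $B>1$ and an integer
$N\ge1$ with the following property. For independent standard normal $Z_i$,
with probability at least $B^{-\nu}$ the products
\[
 \prod_{i\le j}\bigl(|1+\lambda Z_i|-\epsilon(1+|Z_i|)\bigr)^+
\]
are at least $\epsilon$ for every $j\le N$ and at least $B$ for $j=N$.
\end{lemma}

\begin{proof}
The variable $1+\lambda Z$ has mean one and takes both signs, so
$E|1+\lambda Z|>1$. Choose $0<\nu'<\nu<1$ with $E|1+\lambda Z|^{\nu'}>1$, and
put $\Pi_N=\prod_{i\le N}|1+\lambda Z_i|$. If $P(\Pi_N>B)\le B^{-\nu}$ held for
all $N$ and all $B>1$, then $E\Pi_N^{\nu'}$ would be bounded in $N$, whereas it
grows exponentially. So $P(\Pi_N>B)>B^{-\nu}$ for some $N$ and $B>1$. As
$\epsilon\downarrow0$, the events in the statement increase to an event that
contains $\{\Pi_N>B\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
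\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The rules.} Since $\omega$ is not H\"older, we can choose $r_k>0$ with
\[
 r_1\le\tfrac12,\qquad r_{k+1}\le r_k^4,\qquad c_k:=r_k^{1/k}\le2^{-k}\omega(r_k).
\]
Put $g(\theta)=\sum_kc_kr_kF(\theta/r_k)$. This function is $C^1$, and $g$ and
$\nabla g$ are bounded. Concavity gives
$\omega(r_k)\min\{1,z/r_k\}\le\omega(z)$, so
\[
 |\nabla g(\theta)-\nabla g(\theta')|\le C\sum_kc_k\min\{1,|\theta-\theta'|/r_k\}
 \le C\omega(|\theta-\theta'|).
\]
Consider the rules $h=h_0+\chi g\in\mathcal T$ in which $h_0$ and $\chi$ are
smooth and $\chi>0$. Their gradients have modulus $\omega$. They are also dense
in $\mathcal T$. Indeed, $\mathcal T$ is open in the strong $C^1$ topology, in
which smooth functions are dense \citep[Chapter~2]{hirsch1976}. And a partition
of unity gives a smooth $\chi>0$ with $\chi+|\nabla\chi|$ below any given
positive continuous function. Fix such a rule $h$ and a prior.

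\emph{Localization.} By Lemma~\ref{lem:kky} and
\eqref{eq:design}--\eqref{eq:means},
\begin{equation}\label{eq:pred}
\begin{gathered}
 \theta_{t+1}=\theta_t+q_tZ_{t+1},\qquad q_t=\sigma_t^{-1}(u_t-\bar x_tw_tD_t,\ w_tD_t),\\
 D_{t+1}=\kappa_tD_t+h(\theta_{t+1})-h(\theta_t).
\end{gathered}
\end{equation}
By the same lemma, almost surely on $\{V_\infty<\infty\}$ the state converges
to a point $s^\circ=(\theta^\circ,0,h(\theta^\circ),w^\circ)$ with $w^\circ>0$.
We show that every such point has an open neighborhood $\N$ with
\begin{equation}\label{eq:leave}
 P(s_t\in\N\text{ for all }t\ge T)=0\qquad\text{for every }T.
\end{equation}
Countably many of these neighborhoods cover all the points. So
\eqref{eq:leave} gives $P(V_\infty<\infty)=0$, and the theorem follows from
Lemma~\ref{lem:kky} and Fubini's theorem.

Fix $s^\circ$. Apply Lemma~\ref{lem:amplify} to
$\lambda^\circ=w^\circ\gamma(\theta^\circ)\ne0$ to obtain $\nu,\epsilon,B,N$.

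\emph{Step 1: from a gap of order $1/t$ to exit.} By the mean value theorem,
\[
 h(\theta_{t+1})-h(\theta_t)=\sigma_t^{-1}\bigl[h_au_t+(h_b-\bar x_th_a)w_tD_t\bigr]Z_{t+1},
\]
with the derivatives evaluated between $\theta_t$ and $\theta_{t+1}$. At
$s^\circ$ we have $D=u=0$ and $\kappa=\sigma=1$. So there are a small ball $\N$
about $s^\circ$, on which $|D|\le1$, and a constant $R>1$ such that
\[
 |D_{t+1}-(1+\lambda^\circ Z_{t+1})D_t|\le\epsilon(1+|Z_{t+1}|)\,|D_t|
\]
whenever $s_t,s_{t+1}\in\N$ and $|D_t|\ge\epsilon Ru_t$. We also take $\N$ so
small that $|w(h_b-\bar xh_a)|\ge3|\lambda^\circ|/4$ on it.

Suppose that $t\ge1$ and $|D_t|\ge Ru_t$. If the next $N$ variables $Z$ lie in
the event of Lemma~\ref{lem:amplify}, then either the state is outside $\N$ at
one of the dates $t,\dots,t+N$, or $|D_{t+N}|\ge B|D_t|$. The second
alternative cannot occur $\lceil\log_BA_t\rceil$ times in a row, since the gap
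would reach $R>1$. So, conditionally on $\F_t$, the state is outside $\N$ at
some date in $[t,\,t+N\lceil\log_BA_t\rceil]$ with probability at least
$(BA_t)^{-\nu}$.

\emph{Step 2: creating a gap of order $1/t$.} Let $k$ be large, and write
$r=r_k$ and $c=c_k$. Constants below do not depend on $k$. Let
$S\in[1/r,2/r]$ be a date with $s_S\in\N$ and $|D_S|<Ru_S$. We find
$m=\log_2(1/c)+O(1)$ such that, with conditional probability at least
$e^{-Cm}$, some $t\in[S,S+m]$ has $|D_t|\ge Ru_t$. Note that
$m\le\log(1/r)$ for large $k$.

Let $h^k=h_0+\chi\sum_{j<k}c_jr_jF(\cdot/r_j)$. On bounded sets,
$\nabla h^k\to\nabla h$ uniformly, and the Hessian of $h^k$ is
$O(1/r_{k-1})=O(r^{-1/4})$. The terms of $g$ with $j>k$ sum to $O(r^4)$. So for
$|\theta-\theta_S|=O(r\log(1/r))$,
\begin{equation}\label{eq:expand}
 h(\theta)=h^k(\theta_S)+\nabla h^k(\theta_S)\cdot(\theta-\theta_S)
 +\chi(\theta_S)\,cr\,F(\theta/r)+O(r^{3/2}).
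\end{equation}
Put
\[
 \lambda=w_S\bigl(h^k_b(\theta_S)-\bar x_Sh^k_a(\theta_S)\bigr),\qquad
 \widetilde D_t=D_t+u_Sh^k_a(\theta_S)/\lambda .
\]
For large $k$, $|\lambda|\ge|\lambda^\circ|/2$.

Consider dates $t\in[S,S+m)$ for which $|D_j|<Ru_j$ and $|Z_{j+1}|\le z_0+1$
for $S\le j\le t$, where $z_0>0$ is a constant fixed below. At these dates
$D_t$, $q_t$, $1-\kappa_t$ and $\sigma_t-1$ are $O(r)$, and $(u,\bar x,w)$ has
moved by $O(r^2\log(1/r))$ since date $S$. Hence
$\nabla h^k(\theta_S)\cdot q_t=\lambda\widetilde D_t+O(r^{3/2})$, and
\eqref{eq:pred} and \eqref{eq:expand} give
\begin{equation}\label{eq:kick}
 \widetilde D_{t+1}=(1+\lambda Z_{t+1})\widetilde D_t
 +\chi(\theta_S)\,cr\Bigl[F\Bigl(\frac{\theta_t+q_tZ_{t+1}}r\Bigr)-F\Bigl(\frac{\theta_t}r\Bigr)\Bigr]
 +O(r^{3/2}).
\end{equation}
The last term is $o(cr)$ as $k\to\infty$.

Since $(1,\bar x_S)\cdot q_S=u_S/\sigma_S$ and $u_S\ge r/3$, the vector $q_S/r$
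lies in a fixed compact subset of $\R^2\setminus\{0\}$. Let $p$ be given by
Lemma~\ref{lem:nonlinear}, and put $p_1=\frac p2\inf_\N\chi$. By
\eqref{eq:kick}, with conditional probability at least $p$ we have
$|Z_{S+1}|\le1$ and $|\widetilde D_{S+1}|\ge p_1cr$.

Now fix $z_0$ with $(|\lambda^\circ|z_0/2-3)p_1\ge6\sup_\N\chi+1$. Since
$|F|\le3$, \eqref{eq:kick} shows that
$|\widetilde D_{t+1}|\ge2|\widetilde D_t|$ whenever $|\widetilde D_t|\ge p_1cr$
and $Z_{t+1}\in[z_0,z_0+1]$. Require $Z_{S+2},\dots,Z_{S+m}$ to lie in this
interval. Together with the first requirement, this has conditional probability
at least $e^{-Cm}$. If $|D_t|<Ru_t$ on all of $[S,S+m]$, we would get
\[
 2^{m-1}p_1cr\le|\widetilde D_{S+m}|\le Cr,
\]
which fails for a suitable $m=\log_2(1/c)+O(1)$. This proves the claim of
Step~2.

\emph{Step 3: counting attempts.} Since $c=r^{1/k}$, Steps~1 and~2 give a
constant $C$ with the following property for large $k$. From every date
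$S\in[1/r,2/r]$ and every history, the state is outside $\N$ at some date in
$[S,\,S+C\log(1/r)]$ with conditional probability at least
$C^{-1}r^{\nu+C/k}$. The interval $[1/r,2/r]$ contains at least
$(2Cr\log(1/r))^{-1}$ disjoint windows of this length. Therefore
\[
 P\bigl(s_t\in\N\text{ for all }t\ge1/r_k\bigr)
 \le\exp\Bigl(-\frac{r_k^{\nu-1+C/k}}{2C^2\log(1/r_k)}\Bigr).
\]
As $\nu<1$, the right side tends to zero when $k\to\infty$. This proves
\eqref{eq:leave}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:generic}}
\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Density follows from Theorem~\ref{thm:sharp}. Identify a prior with its state
$s_0$. By \eqref{eq:design} and \eqref{eq:pred}, $V_t$ is a continuous function
of $(h,s_0,Z_1,\dots,Z_t)$. By Fatou's lemma, $P^{\mu,h}(V_t>n)$ is lower
semicontinuous in $(h,s_0)$, and so is its supremum over $t$, which is
$P^{\mu,h}(V_\infty>n)$. Let $\mathcal K_n$ be increasing compact sets whose
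union is the set of feasible states. Then
\[
 \bigl\{h\in\mathcal T:\ P^{\mu,h}(V_\infty>n)>1-1/n\text{ for all }s_0\in\mathcal K_n\bigr\}
\]
is open. By Lemma~\ref{lem:kky}, the intersection of these sets over $n$ is the
set in the corollary.
\end{proof}

\end{document}
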